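# An elementary classification of connected components of the strata of quadratic differentials with metric poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Gendron classified the connected components of the strata of primitive quadratic differentials with a pole of order at least two. Their proof and the later proof of Apisa and Aygun both use the compactification by multi-scale differentials. We give an elementary proof. Each component is represented by cyclic words, and we consider the shortest distance between the two occurrences of a letter that crosses another letter. This one number shows that the component consists of squares, is hyperelliptic, or is represented by one explicit word.

## 1. Introduction

Let $g\ge 2$ and let $\mu$ be a tuple of nonzero integers with sum $4g-4$. We write $\mathcal Q(\mu)$ for the stratum of pairs $(X,q)$, where $X$ is a Riemann surface of genus $g$ and $q$ is a quadratic differential with singularities of orders $\mu$. The differentials that are not squares of abelian differentials form a union of connected components, denoted by $\mathcal Q(\mu)^{\rm prim}$.

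The components of the strata of abelian differentials were determined by Kontsevich–Zorich [KZ03] and Boissy [Boi15]. Lanneau [Lan08] treated quadratic differentials of finite area. The remaining quadratic case is the following theorem of Chen and Gendron [CG22, Theorem 1.3].

**Theorem 1.1.** *Suppose that $g\geq 2$ and that $\mu$ has an entry $\le -2$.*

1. *If $\mu$ is $(2n,-2l)$, $(2n,-l,-l)$, $(n,n,-2l)$ or $(n,n,-l,-l)$, with $n$ and $l$ not both even, then $\mathcal Q(\mu)^{\rm prim}$ has exactly two connected components. One is hyperelliptic and the other is not.*
2. *In every other case $\mathcal Q(\mu)^{\rm prim}$ is nonempty and connected.*

The non-primitive components are obtained by squaring those of [Boi15], so this settles the classification for all of $\mathcal Q(\mu)$.

The proof in [CG22] builds each component with one zero by bubbling handles, and simplifies the resulting expressions by a system of relations. The leftover cases are identified by degenerations, and a case analysis then treats several zeros. It relies on the smoothness of the space of multi-scale differentials and on the classification in genus one. Apisa and Aygun [AA26] obtain the theorem as part of their classification for all $k$-differentials. They use the same compactification, together with an existence theorem for simple cylinders and an induction through prong-matchings.

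The proof given here needs no compactification, no classification in lower genus or for abelian differentials, and no separate treatment of small strata. We attach to each component a positive integer $d$, its *width*. If $N$ denotes the total order of the zeros and simple poles, a short congruence argument shows that $d$ is $1$, $2$ or $N/2$. Components of width $2$ consist of squares, those of width $N/2$ are hyperelliptic, and exactly one component has width $1$. We do not address the results of [CG22] and [AA26] for $k\geq3$.

Several of the tools are known. Our diagrams record the horizontal strip decomposition [Str84, HKK17]. Their flips are the wall-crossings studied in [BS15, HKK17, BMQS22, CHQ23]. Breaking up a zero, bubbling a handle and reducing to a single zero come from [KZ03, Lan08, Boi15, CG22], and we use combinatorial versions of them. Lemma 5.3 is a counterpart of the count of prong-matchings at two nodes in [CG22, AA26], and Lemma 6.2 is related to the gcd-trick of [Boi15, CG22]. The new part is the minimality argument of Section 6, together with the observation that a handle of width one allows arbitrary handle slides.

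### Organization

Section 2 encodes differentials by diagrams, and Section 3 introduces the operations on them. Section 4 describes the hyperelliptic components. Section 5 represents each component by a single word. Section 6 studies the width and proves Theorem 1.1.

### Notations

As in [CG22], a singularity of order $\geq -1$ is a *metric zero*, and one of order $\le-2$ is a *metric pole*. Singularities are labeled. The unlabeled version of the theorem follows, because relabeling preserves hyperellipticity. We fix
$$\mu=(n_1,\dots,n_r,-l_1,\dots,-l_s),\qquad n_i\ge -1,\quad n_i\neq 0,\quad l_j\ge 2,\quad s\ge1,$$
and put $N=\sum n_i=4g-4+\sum l_j\ge 6$.

We list first the odd $n_i$ in increasing order, and then the even $n_i$ in increasing order. This has three consequences.

- **(O1)** Every sum $n_i+\dots+n_r$ is positive. It is at least $N$ if $n_i=-1$.
- **(O2)** If $n_1$ is even, then every $n_i$ is even.
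- **(O3)** If $N$ is even and $N/2$ divides $n_1$, then $(n_1,\dots,n_r)$ is $(N)$ or $(N/2,N/2)$.

For (O3), note that $n_1\ne-1$, so all $n_i$ are positive. If $n_1=N/2$, then the other $n_i$ also sum to $N/2$. One of them has the parity of $n_1$ and is therefore at least $n_1$.

## 2. Diagrams of quadratic differentials

In this section we recall the horizontal strip decomposition and express it in terms of words.

**Definition 2.1.** A *diagram* is a finite collection of nonempty cyclic words whose *entries* are letters or blanks $\bullet$. Each letter occurs exactly twice in the collection. Any two words must be joined by a chain of words in which consecutive ones share a letter. The names of the letters are immaterial.

Let $\sigma$ send each entry to the next entry of its word. Let $\alpha$ exchange the two occurrences of each letter and fix the blanks. The cycles of $\sigma\alpha$ are called *faces*.

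For each letter $x$ choose $\zeta_x\in\mathbb C$ with $\operatorname{Im}\zeta_x>0$, and take the strip $0\le \operatorname{Im} w\le\operatorname{Im}\zeta_x$ with marked points $0$ and $\zeta_x$. For each blank take a closed upper half-plane with marked point $0$. In this way each entry corresponds to one boundary line with a marked point. Turning counterclockwise about that point inside the piece, we go from the *first ray* of the line to its *second ray*. For every entry $h$, glue the second ray of $h$ isometrically to the first ray of $\sigma h$.

After filling in the punctures, $dw^2$ defines a quadratic differential on a compact Riemann surface.

- A word of length $m$ gives a cone angle $m\pi$, hence a metric zero of order $m-2$. We call $m-2$ the *order* of the word.
- The first rays of $h$ and $\sigma\alpha h$ tend to the same puncture. A face with $b$ blanks gives a puncture surrounded by $b$ half-planes and some ends of strips, hence a pole of order $b+2$.

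Words and faces carry the labels of the corresponding singularities. Adding up the orders gives
$$2-2\,(\text{genus})=\#\text{words}-\#\text{letters}+\#\text{faces}.\tag{2.1}$$
For example, $xyxy\bullet\bullet$ has one face and gives a torus in $\mathcal Q(4,-4)$.

The parameters $\zeta_x$ range over a connected set, so a diagram determines a connected component of its stratum. Every component of $\mathcal Q(\mu)$ arises in this way, by the following classical fact.

**Proposition 2.2** ([Str84, §11.4], [HKK17, §2.4])**.** *Let $q$ have a metric zero and a metric pole. Rotate $q$ so that it has no horizontal saddle connection. Then the horizontal rays from the metric zeros cut the surface into finitely many strips and half-planes as above.*

Finally, $q$ is a square if and only if the forms $\pm dw$ on the pieces can be chosen to glue. Recording whether each piece then lies above or below each of its boundary lines gives the following criterion.

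**Lemma 2.3.** *A diagram defines a square if and only if its entries can be given signs that alternate along each word and are opposite on the two occurrences of each letter.* ∎

## 3. Basic operations on diagrams

In this section we introduce four operations. Capital letters $U,V,\dots$ denote sequences of entries, and $|U|$ is the length of $U$. We write $U^{(i)}$ for the result of moving the first entry to the end $i$ times, where $i\in\mathbb Z$.

In a diagram consisting of one word $xUxV$, we call $U$ and $V$ the *arcs* of $x$. A letter occurring in both arcs is *linked* with $x$. If no two letters are linked, the letters can be drawn as disjoint chords of a disk. The faces are then the complementary regions, and the genus is zero by (2.1). Hence *a word of positive genus has a linked pair of letters*.

### 3.1. Flipping a letter

**Definition 3.1.** The *flip* of a letter $x$ is defined in two situations.

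(a) If the two occurrences of $x$ are followed by entries $u$ and $v$, neither of which is $x$, replace $xu$ by $vx$ and $xv$ by $ux$.

(b) If one occurrence of $x$ is a word by itself and the other is followed by $u\neq x$, replace $xu$ by $ux$.

We write $\sim$ for the equivalence relation generated by flips. For nonempty $U$ and $V$, a flip within one word reads
$$xUxV\sim xU^{(1)}xV^{(1)}.\tag{3.1}$$

**Lemma 3.2.** *Equivalent diagrams determine the same connected component.*

*Proof.* Consider (a). Take $\zeta_x=(-1+\mathrm i)/4$ and give the other strips height $1$. Cut the strip of $x$ along $[0,\zeta_x]$. Its halves are glued along the first rays of $u$ and $v$, and we regard them as parts of the pieces of $u$ and $v$.

Use coordinates in which the piece of $u$ lies below its line and the marked point is $0$. That line has now become the broken line
$$(\zeta+\mathbb R_{\le0})\cup[\zeta,0]\cup\mathbb R_{\ge0},\qquad \zeta=\zeta_x .$$
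The same holds for $v$, and the two middle segments are glued by $w\mapsto\zeta-w$.

Keep these gluings and let $\zeta=(-1+\tau\mathrm i)/4$, with $\tau$ going from $1$ to $-1$. The pieces vary by piecewise affine maps and do not degenerate, so this is a path in the stratum.

At $\tau=-1$, cut off the half-strip lying above the height $\operatorname{Im}\zeta$, both for $u$ and for $v$. The lines of $u$ and $v$ are straight again, with marked point $\zeta$, and the half-strips are attached along their second rays. The two half-strips form a new strip, which we again call $x$. The former first ray of the $x$ preceding $v$ is now the first ray of $u$. The former second ray of $v$ is now the second ray of the $x$ following $u$. So $ux$ stands where $xv$ stood, and symmetrically $vx$ stands where $xu$ stood.

In case (b), the two halves of the strip are stacked into one half-strip along the first ray of $u$, with its short side folded at the midpoint. The same deformation applies to this single broken line. ∎

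### 3.2. Breaking up a metric zero and bubbling a handle

A *cut* of a cyclic word is a way of writing it as $UV$, with $V$ nonempty and $U$ possibly empty. Given a cut and new letters $x,y$, we define two operations.

- *Breaking up* replaces $UV$ by the two words $(xU)(xV)$. Their orders $|U|-1$ and $|V|-1$ add up to the order of $UV$.
- *Bubbling* replaces $UV$ by the word $xyUxyV$.

Following $\sigma\alpha$ shows that both operations merely insert the new letters into the old faces. So the poles are unchanged. By (2.1), breaking up preserves the genus and bubbling raises it by one.

**Lemma 3.3.** *Up to flips of the new letters, the result of either operation depends only on $|U|$, and not on the position of the cut.*

*Proof.* It suffices to shift the cut by one step. Write $V=vB$. If $U=uA$, then
$$(xuA)(xvB)\sim(xAv)(xBu)$$
by flipping $x$, and
$$xy\,uA\,xy\,vB\ \sim\ y\,Axu\,y\,Bxv\ \sim\ xy\,Av\,xy\,Bu$$
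by flipping $y$ and then $x$. If $U$ is empty, then $(x)(xvB)\sim(x)(vxB)$. Flipping $y$, $x$, $y$ in turn gives
$$xyxy\,vB\ \sim\ x\,v\,yxy\,B\ \sim\ yxy\,v\,x\,B\ \sim\ v\,yxyx\,B.\qquad ∎$$

### 3.3. Sliding along a letter

For a diagram with one word, a *slide* replaces $xUxV$ by $xU^{(1)}xV$, where $U$ is nonempty. A flip (3.1) is a composition of two slides. A single slide may change the connected component.

Erasing $x$ from the faces of $xUxV$ gives the cycles of $\sigma\alpha$ for the pair of cyclic words $(U)(V)$, and a slide does not change this pair. If $V$ is empty, there is one more face, consisting of $x$ alone. So a slide preserves the signature. As with the other operations, each face is recognized by its remaining entries and keeps its label.

The next lemma is the usual cut-and-paste classification of surfaces.

**Lemma 3.4.** *Two one-word diagrams with the same labeled signature are related by slides.*

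*Proof.* Call a subword $xyxy$ or $x\bullet^a x$, with $a\geq0$, a *block*. Slides move a block to any position. For $xyxy$ this is Lemma 3.3, and for $x\bullet^ax$ we rotate the other arc of $x$. Moreover, any slide $zUzV\mapsto zU^{(1)}zV$ of the word with the block deleted can be performed with the block present, by first moving the block into $V$.

We claim that a word containing a letter can be made to contain a block. If $x$ and $y$ are linked, rotate the arcs of $x$ to create the subword $yxy$. Then rotate the other arc of $y$ to create $yxyx$. If no letters are linked, at least two regions of the disk are bounded by a single chord. Hence there is a block $x\bullet^ax$ whose inner face is not the last face, labeled $s$.

Delete the block and use induction on the number of letters. We reach a product of blocks followed by blanks, in which no block encloses face $s$. After reordering the blocks, a word of genus $h$ with poles of orders $l_1,\dots,l_s$ becomes
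$$\prod_{i=1}^{h}(x_iy_ix_iy_i)\ \prod_{j=1}^{s-1}\big(z_j\bullet^{\,l_j-2}z_j\big)\ \bullet^{\,l_s-2},\tag{3.2}$$
where $z_j$ encloses face $j$. This word depends only on the signature. ∎

## 4. Hyperelliptic components

In this section we recall the hyperelliptic components, following the dimension count of [Lan04, CG22], and show how to recognize them from a diagram.

We say that $\mu$ is of *hyperelliptic type* if it has one of the four forms in Theorem 1.1 (1), with $n,l>0$ of any parity. In each case $n-l=2g-2$. Let $\operatorname{Hyp}(\mu)\subset\mathcal Q(\mu)$ be the locus where
$$\operatorname{div}q=n\,\pi^*(0)-l\,\pi^*(\infty)$$
for some double cover $\pi\colon X\to\mathbb P^1$. Such a $q$ has even order at every Weierstrass point, so the hyperelliptic involution preserves it.

**Proposition 4.1.** *For $\mu$ of hyperelliptic type, $\operatorname{Hyp}(\mu)$ is a connected component of $\mathcal Q(\mu)$. It is primitive if and only if $n$ and $l$ are not both even.*

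*Proof.* Every divisor of the displayed form is bicanonical, since $K_X$ is the class of $g-1$ fibers of $\pi$. Hyperelliptic curves with labeled Weierstrass points form an irreducible family of dimension $2g-1$. Each conjugate pair of singularities adds the choice of one point of $X$, and scaling $q$ adds one more parameter. So the closed subvariety $\operatorname{Hyp}(\mu)$ is irreducible of dimension $2g-2+r+s$. The stratum is a smooth orbifold of this same dimension [BCGGM19, Theorem 1.1], which proves the first claim.

The integers $n$ and $l$ have the same parity. If they are even, then $\frac12\operatorname{div}q$ is canonical and $q$ is a square. If they are odd, then $q$ has a singularity of odd order unless $\mu=(2n,-2l)$. In that case $\frac12\operatorname{div}q$ has class $K_X+w_1-w_2$ with $w_1\ne w_2$, so it is not canonical. ∎

**Lemma 4.2.** *Suppose that a diagram of signature $\mu$ is a single word $ZZ$ or a pair of words $(Z)(Z)$. Then $\mu$ is of hyperelliptic type, and the diagram determines $\operatorname{Hyp}(\mu)$.*

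*Proof.* Exchanging the two copies of $Z$ defines an involution of $(X,q)$. It acts on each strip by $w\mapsto\zeta_x-w$ and exchanges the half-planes in pairs. It fixes the centers of the $2g-2+r+s$ strips. It also fixes the zero if $r=1$, and it exchanges the zeros if $r=2$. In both cases we have found $2g+s$ fixed points, none of them a pole.

An involution with quotient of genus $h$ has $2g+2-4h$ fixed points. Hence $h=0$ and $s\le2$. If $s=2$, there are no further fixed points and the poles are exchanged. If $s=1$, the pole is fixed. So the zeros form one fiber of the quotient map, and the poles form another. An invariant quadratic differential has even order at each fixed point, so $q\in\operatorname{Hyp}(\mu)$. ∎

## 5. Adjacency of the strata

In this section we represent the components of $\mathcal Q(\mu)$ by single words.

A *minimal word* is a one-word diagram of signature $(N,-l_1,\dots,-l_s)$. It has length $N+2$, so the two arcs of each letter have total length $N$. Given a minimal word $W$, break off a word of order $n_1$, then break off a word of order $n_2$ from the remainder, and so on. By (O1) this is possible, and it produces a diagram of signature $\mu$.

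**Proposition 5.1.** *The component $\mathcal C(W)$ of this diagram is independent of the cuts and unchanged by flips of $W$. Every component of $\mathcal Q(\mu)$ is of the form $\mathcal C(W)$.*

*Proof.* Step $i<r$ cuts a word $P$ of order $n_i+\dots+n_r$ as $UV$, with $|U|=n_i+1$. We show that this step is well defined on equivalence classes. By Lemma 3.3 we may choose the position of the cut freely.

A flip rewrites in place at most two disjoint pairs of consecutive entries. It therefore commutes with breaking up, provided the cut separates neither pair. Each pair excludes at most two of the $|P|$ positions, so a suitable cut exists if $|P|\ge5$. Otherwise (O1) forces $(n_i,\dots,n_r)=(1,1)$ and $|U|=|V|=2$. If $P$ contains one of the pairs, we then take it as $U$. Together with Lemma 3.2, this proves the first claim.

For the second claim, by Proposition 2.2 it suffices to show that each step is surjective on equivalence classes. Take a diagram with words of orders $n_1,\dots,n_i$ and $n_{i+1}+\dots+n_r$. Choose a shortest chain of words $P_0,\dots,P_k$ from the last word to the $i$-th one.

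Suppose that $k\ge2$. Write $P_0=xV$ and $P_1=xU$, where $V$ is nonempty by (O1) and $U$ contains a letter $y$ shared with $P_2$. By Lemma 3.3 we can shift the cut of $UV$ until $y$ lies in $V$. This shortens the chain. Eventually $k=1$, and then the diagram is obtained by breaking up a word. ∎

We say that $W$ *represents* $\mathcal C(W)$.

**Lemma 5.2.** *The component $\mathcal C(W)$ consists of squares if and only if all $n_i$ are even and all arcs of $W$ have even length.*

*Proof.* We may assume that all $n_i$ are even. Then $|U|$ and $|V|$ are odd at every step, so signs as in Lemma 2.3 exist before breaking up if and only if they exist afterwards. The word $W$ has even length, and it admits such signs exactly when all its arcs have even length. ∎

In the next two lemmas the metric zeros enter only through $n_1$. The first allows us to rotate the two arcs of a letter almost independently.

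**Lemma 5.3.** *Let $xUxV$ represent $\mathcal C$, with $U$ and $V$ nonempty. If*
$$i\equiv j \pmod{\gcd(|U|,|V|,n_1)},$$
*then $xU^{(i)}xV^{(j)}$ represents $\mathcal C$.*

*Proof.* These pairs $(i,j)$ form the group generated by $(|U|,0)$, $(0,|V|)$, $(1,1)$ and $(n_1,0)$. The first two generators act trivially, and the third is the flip (3.1). If $r=1$, then $n_1=|U|+|V|$ and the fourth is redundant. So let $r\ge2$.

If $n_1=-1$, flipping $x$ gives
$$(y)(xUx\,yV)\sim(y)(xU^{(1)}x\,Vy).$$
The two sides are obtained by breaking off a simple pole from $xUxV$ and from $xU^{(1)}xV$. This realizes $(1,0)$.

If $n_1>0$, then $n_1<N$, and we can write $U=BC$ and $V=DA$ with $|A|+|B|=n_1$. Breaking up $xUxV$ gives
$$(y\,AxB)(y\,CxD)=(x\,ByA)(x\,DyC).$$
The right-hand side is also obtained by breaking off a word of order $n_1$ from the cyclic word
$$ByA\,DyC=y\,CB\,y\,AD=y\,U^{(|B|)}\,y\,V^{(-|A|)}.$$
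So this word represents $\mathcal C$. Renaming $y$ as $x$ and flipping it $|A|$ times realizes $(n_1,0)$. ∎

## 6. Quadratic differentials with metric poles

In this section we prove Theorem 1.1. Fix a component $\mathcal C$ of $\mathcal Q(\mu)$.

**Definition 6.1.** The *width* $d$ of $\mathcal C$ is the least length of an arc of a letter linked with some other letter, over all words representing $\mathcal C$.

Linked letters exist because $g>0$, and $1\le d\le N/2$.

### 6.1. The possible widths

**Lemma 6.2.** *Suppose that, in a word representing $\mathcal C$, the letter $x$ has an arc of length $d$ and $y$ is linked with $x$. Then $d$ divides $N$, $n_1$ and the lengths of both arcs of $y$. Rotating both arcs of $x$ until they begin with $y$ gives a word that still represents $\mathcal C$.*

*Proof.* Write the word as $x\,AyB\,x\,CyD$ with $|AyB|=d$. Put $e=\gcd(d,N-d,n_1)$, and choose $c$ with $1\le c\le e$ and $c\equiv|BxC|\pmod e$.

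Apply Lemma 5.3 with $i=-|B|$ and $j=|C|+1-c$. In the new word, $y$ is the last entry of the first arc of $x$ and the $c$-th entry of the second. So $y$ is still linked with $x$ and has an arc of length $c$. By minimality,
$$d\le c\le e\le d .$$
Thus $c=e=d$, which gives all the divisibilities. It also gives $|A|=d-1-|B|\equiv|C|\pmod d$. Hence Lemma 5.3 applies with $i=|A|$ and $j=|C|$. ∎

In particular, $\mathcal C$ is represented by a word
$$xyUxyV,\qquad |U|=d-1.\tag{6.1}$$
This is a bubbling of the word $UV$, which has length $N-2$ and genus $g-1$. By Lemma 3.3, the cut of $UV$ can be moved to any position.

**Lemma 6.3.** *Let $d\ge2$. For every word (6.1) representing $\mathcal C$, all arcs of the word $UV$ have length $\equiv-2\pmod d$.*

*Proof.* Let $z$ be a letter of $UV$. Its longer arc has length at least $(N-4)/2\ge d-2$. Move the cut so that $U$ starts at an occurrence of $z$ and continues into this arc. Then $z$ is linked with $x$ in $xyUxyV$, and each of its arcs is longer by $2$ than in $UV$. By Lemma 6.2, these new lengths are divisible by $d$. ∎

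**Proposition 6.4.** *The width is $1$, $2$ or $N/2$.*

*Proof.* Suppose that $2\le d<N/2$, and take a word (6.1). Since $UV$ has genus $g-1\geq1$, it contains two linked letters $z$ and $t$.

Count how many of their four occurrences lie in $U$. Over the $N-2$ positions of the cut, the average count is $4(d-1)/(N-2)$, which lies strictly between $0$ and $2$. Shifting the cut by one step changes the count by at most one. So the count is $1$ for some position. Exchanging $z$ and $t$ if necessary, we may assume that $z$ occurs once in $U$ and that
$$V=A\,t\,BzC\,t\,D .$$
Lemma 6.3 gives $|BzC|\equiv-2\pmod d$.

Now $z$ is linked with $x$. By Lemma 6.2 we may rotate the arcs $yU$ and $yV$ until they begin with $z$. This gives a second word of the form (6.1) representing $\mathcal C$, namely
$$xzU'xzV',\qquad V'=C\,t\,DyA\,t\,B .$$
Applied to this word, Lemma 6.3 gives $|DyA|\equiv-2\pmod d$. Therefore
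$$0\equiv N-d=|yV|=|BzC|+|DyA|+2\equiv-2\pmod d,$$
and $d=2$. ∎

**Proposition 6.5.** *If $d=2$, then $\mathcal C$ consists of squares. If $d=N/2$, then $\mu$ is of hyperelliptic type and $\mathcal C=\operatorname{Hyp}(\mu)$.*

*Proof.* Let $d=2$. All $n_i$ are even by Lemma 6.2 and (O2). In (6.1), the arcs of $x$ and $y$ have lengths $2$ and $N-2$. The other arcs have even length in $UV$ by Lemma 6.3, and inserting copies of $xy$ keeps them even. So Lemma 5.2 applies.

Let $d=N/2\geq3$. The two arcs of a letter of $UV$ have total length $2d-4$, so by Lemma 6.3 both have length $d-2$. Thus the two occurrences of each letter are antipodal in $UV$. It follows that $V=U$, and (6.1) has the form $ZZ$. By Lemma 6.2 and (O3), either $r=1$, or $r=2$ and $n_1=n_2=d$. In the second case we can break up $ZZ$ into $(zZ)(zZ)$ with a new letter $z$. In both cases Lemma 4.2 applies. ∎

### 6.2. Components of width one

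**Proposition 6.6.** *Exactly one component of $\mathcal Q(\mu)$ has width one. It is primitive. If $\mu$ is of hyperelliptic type, this component is not hyperelliptic.*

*Proof.* The word (3.2) with $h=g$ represents a component of width one. This component is primitive by Lemma 5.2.

By (6.1), every component of width one is represented by a word $V$ of signature $(N-4,-l_1,\dots,-l_s)$ with a block $xyxy$ inserted. The position of the block is irrelevant by Lemma 3.3. By Lemma 3.4, uniqueness follows once we show that a slide $zAzB\mapsto zA^{(1)}zB$ of $V$ does not change the component. This is the computation
$$zAz\ yxyx\,B\ \sim\ zA^{(1)}z\ xyx\,B\,y\ \sim\ zA^{(1)}z\ B\,xyxy.$$
The first step flips $z$. The second step consists of $|B|$ flips of $x$, each of which replaces $xyx\,v$ by $v\,xyx$. The labels of the faces agree with those given by the slide. Indeed, entries other than $x,y,z$ stay in their faces, and at most one face has no such entry.

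Finally, let $\mu$ be of hyperelliptic type. The component has a diagram containing the subword $xyxy$, because if $r=2$ we can place this subword within the $n_1+1\ge4$ entries that are broken off. Give the strips pairwise distinct heights, and suppose that a nontrivial involution of $X$ preserves $q$.

This involution permutes the entries and commutes with $\sigma$. It fixes no entry, since otherwise it would be the identity on a piece. It preserves each strip, so it exchanges the two occurrences of $x$. Hence it acts as $\sigma^2$ on the word containing $xyxy$, which must then have length $4$. By connectedness the whole diagram is $xyxy$, contradicting $g\ge2$. So $q$ is not hyperelliptic. ∎

*Proof of Theorem 1.1.* Let $\mathcal C_1$ be the primitive component given by Proposition 6.6. By Propositions 6.4 and 6.5, another primitive component can exist only when $\mu$ is of hyperelliptic type, and it must then be $\operatorname{Hyp}(\mu)$. For such $\mu$, Propositions 4.1 and 6.6 show that $\operatorname{Hyp}(\mu)$ is a component different from $\mathcal C_1$. It is primitive exactly when $n$ and $l$ are not both even. ∎
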